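\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ho}{\mathfrak{h}}
\newcommand{\av}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Averages of roots and signed graphs]{Averages of roots and the signed analogue of Hoffman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2010]{05C50, 05C22, 15A18}

\begin{abstract}
Gavrilyuk, Munemasa, Sano and Taniguchi proved that a connected signed
graph with smallest eigenvalue at least $\lambda>-2$ can be switched to a
complete graph, provided that its minimum degree is large in terms of
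$\lambda$. We give a short, self-contained proof, which consists of
estimating the norms of three explicit vectors. It shows that minimum
degree greater than $1+22/(\lambda+2)$ suffices, and this is best possible
up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

If a graph with adjacency matrix $A$ has smallest eigenvalue
$\lambda_{\min}\geq-2$, as every line graph does, then $A+2I$ is the Gram
matrix of a set of vectors of squared norm $2$. Starting from this
observation, Cameron, Goethals, Seidel and Shult \cite{CGSS} described all
such graphs by means of the classification of root systems. Hoffman
\cite{H} took a different route. He assumed the minimum degree $\delta$ to
be large, and used Ramsey's theorem to find large cliques. One of his
results, in the form stated in \cite[Theorem~1.1(1)]{GMST}, is the
following.

\begin{theorem}[\cite{H}]\label{thm:H}
For every $\lambda\in(-2,-1]$ there is an integer $h(\lambda)$ such that
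every connected graph $G$ with $\lambda_{\min}(G)\geq\lambda$ and
$\delta(G)\geq h(\lambda)$ is complete.
\end{theorem}

The problem of carrying Hoffman's theory over to signed graphs was raised
in \cite[Problem~3.17]{BCKW}. Gavrilyuk, Munemasa, Sano and Taniguchi
\cite[Theorem~1.2]{GMST} did so for Theorem~\ref{thm:H}, by proving that
the next statement holds for some integer valued function $f$. The purpose
of this paper is to give a direct proof of their theorem, with an explicit
$f$. The terminology is explained in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:main}
For $\lambda\in(-2,-1]$, put
\[f(\lambda)=\left\lfloor\frac{22}{\lambda+2}\right\rfloor+2.\]
Then every connected signed graph $S$ with $\lambda_{\min}(S)\geq\lambda$
and $\delta(S)\geq f(\lambda)$ is switching equivalent to a complete
graph. In particular, $\lambda_{\min}(S)=-1$.
\end{theorem}

The proof in \cite{GMST} combines the classification of root systems, the
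structure theorem of \cite{JCTB} for signed graphs with
$\lambda_{\min}>-2$, and Hoffman's limit theorem. Its authors note that it
leads to nearly tight estimates for $f$, but give no formula. More
recently, Cao, Koolen, Liu and Yang \cite{CKLY1,CKLY2} have extended the
theory to the range $\lambda>-1-\sqrt2$ and then to $\lambda\geq-3$, using
Ramsey's theorem and Hoffman signed graphs. Our proof needs none of these
tools, and no result is quoted in it. It rests on the Cauchy--Schwarz
inequality and on the fact that two distinct roots have inner product at
most $1$.

Several of the ideas have earlier sources. Viewing vertices as roots, and
adjoining the difference of two roots with inner product $1$, both come
from \cite{CGSS}. Our averages take the place of the fat vertices of
Hoffman graphs \cite{H,WN}. That a large clique behaves like a fat vertex
is the content of Hoffman's limit theorem (see \cite[Theorem~2.14]{JKMT}),
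and our vectors are modeled on the Hoffman graphs $\Ho_2,\Ho_3,\Ho_4$ used
in \cite[Section~4]{GMST}. A bound on the number of common neighbors was
used as a substitute for Ramsey's theorem by Koolen, Ge, Lv and Yang
\cite{KGLY}, who deduce from it the existence of large cliques. What
shortens the argument here is that no clique has to be found: after a
simple change of vectors, one can average over almost the whole
neighborhood of a vertex.

We describe this change of vectors in Section~\ref{sec:pre}, and estimate
averages in Section~\ref{sec:av}. In Section~\ref{sec:proof}, we prove
Theorem~\ref{thm:main} and check that $f$ has the right order of growth.

\section{Preliminaries}\label{sec:pre}

A \textbf{signed graph} $S$ is a finite simple graph, called its
\textbf{underlying graph}, in which every edge carries a sign $+1$ or
$-1$. Neighbors, degrees, distances and connectedness refer to the
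underlying graph. We write $V$ for the vertex set, $N(u)$ for the set of
neighbors of $u$, and $\delta(S)$ for the minimum degree. The
\textbf{adjacency matrix} $A$ has as its $(x,y)$-entry the sign of the
edge $xy$, or $0$ if there is no such edge. Its smallest eigenvalue is
denoted by $\lambda_{\min}(S)$.

\textbf{Switching} at a vertex reverses the signs of the edges at that
vertex. This multiplies a row of $A$ and the corresponding column by $-1$,
so it preserves the eigenvalues. Signed graphs related by a sequence of
switchings are \textbf{switching equivalent}. An ordinary graph, such as a
complete graph, is regarded as a signed graph with all edges positive.

From now on, we fix $\lambda\in(-2,-1]$ and a signed graph $S$ with
$\lambda_{\min}(S)\geq\lambda$, and we put $\ep=\lambda+2>0$. We identify
the vertices with the standard basis vectors of $\R^V$, and define
\[(a,b)=a^\top(A+2I)b,\qquad \|a\|^2=(a,a)\qquad(a,b\in\R^V).\]
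Since $A-\lambda I$ is positive semidefinite, we have
$\|a\|^2\geq\ep\sum_{x\in V}a_x^2$. Thus $(\cdot,\cdot)$ is a positive
definite inner product, and
\begin{equation}\label{eq:gap}
\|a\|^2\geq\ep\quad\text{whenever some coordinate of $a$ equals $1$.}
\end{equation}

A \textbf{root} is a vector $a\in\Z^V$ with $\|a\|^2=2$. Every vertex is a
root, and $(x,y)=A_{xy}$ for distinct vertices $x,y$. For roots $a$ and
$b$, the inner product $(a,b)$ is an integer and $\|a-b\|^2=4-2(a,b)$.
Hence $a-b$ is a root if $(a,b)=1$, and
\begin{equation}\label{eq:one}
(a,b)\leq1\quad\text{for distinct roots $a$ and $b$.}
\end{equation}

\begin{lemma}\label{lem:P}
Let $uv$ be a positive edge. Then there is a set $P$ of $\deg(u)-1$ roots
such that every $p\in P$ satisfies $(p,u)=(p,v)=1$ and is supported on
$\{u\}\cup(N(u)\setminus\{v\})$.
\end{lemma}
\begin{proof}
For $x\in N(u)\setminus\{v\}$, put $a=A_{ux}x$ and $b=u-a$. These are
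roots different from $v$, with $(a,u)=(b,u)=1$. The integers $(a,v)$ and
$(b,v)$ are at most $1$ by \eqref{eq:one}, and their sum is $(u,v)=1$. So
one of $a,b$ has inner product $1$ with $v$; call it $p_x$. Since $p_x$ is
supported on $\{u,x\}$ and is nonzero at $x$, the roots $p_x$ are
distinct. They form the required set.
\end{proof}

\section{Averages of roots}\label{sec:av}

For a nonempty finite set $Z$ of roots, we define its \textbf{average} by
\[\av{Z}=\frac{1}{|Z|}\sum_{z\in Z}z.\]

\begin{lemma}\label{lem:av}
Let $Z$ be a set of $k\geq1$ roots.
\begin{enumerate}
\item\label{a1} We have $\|\av{Z}\|^2\leq1+1/k$.
\item\label{a2} If $a,b$ are roots with $(a,b)\leq0$, and $(a,z)=(b,z)=1$
for all $z\in Z$, then $\|a+b-2\av{Z}\|^2\leq4/k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:one}, we have $k^2\|\av{Z}\|^2\leq2k+k(k-1)$, which is
\ref{a1}. Under the assumptions of \ref{a2}, it follows that
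\[\|a+b-2\av{Z}\|^2=\|a+b\|^2-8+4\|\av{Z}\|^2
\leq4-8+4\Bigl(1+\frac1k\Bigr)=\frac4k.\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The theorem will follow from a statement about just two vertices.

\begin{proposition}\label{prop:two}
If the vertices $u$ and $w$ are at distance $2$ in $S$, then
\[\min\{\deg(u),\deg(w)\}\leq1+\frac{22}{\ep}.\]
\end{proposition}
\begin{proof}
Assume that both degrees exceed $1+22/\ep$. Let $v$ be a common neighbor
of $u$ and $w$. Switching at $u$ and $w$ if necessary, we may assume that
\[(u,v)=(w,v)=1,\qquad(u,w)=0.\]
Let $P$ and $Q$ be the sets given by Lemma~\ref{lem:P} for the edges $uv$
and $wv$, respectively. Each has more than $22/\ep$ elements. The roots in
$P$ vanish at $v$ and $w$, and those in $Q$ vanish at $v$ and $u$. Define
\[X=\{p\in P\mid(p,w)\leq0\},\qquad Y=\{q\in Q\mid(q,u)\leq0\}.\]

First we show that $X$ and $Y$ are large. By \eqref{eq:one}, every
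$p\in P\setminus X$ satisfies $(p,w)=1$. If $P\setminus X$ is nonempty,
then the vector $u+w-2\av{P\setminus X}$ has $w$-coordinate $1$. So
\eqref{eq:gap} and Lemma~\ref{lem:av}\ref{a2} give
$|P\setminus X|\leq4/\ep$. The same argument applies to $Q\setminus Y$.
Therefore
\begin{equation}\label{eq:large}
|X|>\frac{18}{\ep},\qquad|Y|>\frac{18}{\ep}.
\end{equation}

Next we show that $\av{X}$ and $\av{Y}$ have small inner product. Fix
$p\in X$, and let $Z=\{q\in Y\mid(p,q)=1\}$. If $Z$ is nonempty, then
$(u,\av{Z})\leq0$ by the definition of $Y$. So the Cauchy--Schwarz
inequality and Lemma~\ref{lem:av}\ref{a2} give
\[1\leq(u,\,p+w-2\av{Z})\leq\sqrt{2}\cdot\sqrt{4/|Z|}.\]
Thus $|Z|\leq8$. Also $p\notin Y$, because $(p,w)\leq0$. Hence
$(p,q)\leq0$ for all $q\in Y\setminus Z$ by \eqref{eq:one}, and so
$(p,\av{Y})\leq8/|Y|$. Averaging over $p\in X$, we obtain
\begin{equation}\label{eq:cross}
(\av{X},\av{Y})\leq\frac{8}{|Y|}.
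\end{equation}

Finally, since $(v,\av{X})=(v,\av{Y})=1$, we have
\begin{align*}
\|v-\av{X}-\av{Y}\|^2
&=-2+\|\av{X}\|^2+\|\av{Y}\|^2+2(\av{X},\av{Y})\\
&\leq\frac{1}{|X|}+\frac{17}{|Y|}
&&\text{(by Lemma~\ref{lem:av}\ref{a1} and \eqref{eq:cross})}\\
&<\ep&&\text{(by \eqref{eq:large}).}
\end{align*}
This contradicts \eqref{eq:gap}, as $v-\av{X}-\av{Y}$ has $v$-coordinate
$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\delta(S)\geq f(\lambda)>1+22/\ep$, Proposition~\ref{prop:two}
shows that no two vertices are at distance $2$. As $S$ is connected, any
two distinct vertices are adjacent. Choose a vertex $u$, and switch so
that all edges at $u$ are positive. If $xy$ is an edge not containing $u$,
then $u-x$ is a root different from $y$, and \eqref{eq:one} gives
$1-A_{xy}=(u-x,y)\leq1$. So every edge is positive. We have switched $S$
to a complete graph on at least two vertices, whose smallest eigenvalue is
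$-1$.
\end{proof}

We have not tried to optimize the constant $22$. The next proposition
shows that it cannot be replaced by a constant less than $2$, even for
unsigned graphs.

\begin{proposition}\label{prop:lower}
If $\lambda\in(-2,-3/2]$, then there is a connected non-complete graph $G$
with $\lambda_{\min}(G)\geq\lambda$ and
$\delta(G)=\lfloor2/(\lambda+2)\rfloor-3$.
\end{proposition}
\begin{proof}
Put $n=\lfloor2/\ep\rfloor-3\geq1$, and let $G$ be $K_{n+2}$ with one edge
deleted. Then $G$ is connected and $\delta(G)=n$. Its eigenvalues are $0$,
$-1$ (with multiplicity $n-1$), and the two zeros of
\[g(t)=t^2-(n-1)t-2n,\]
which have opposite signs. Since $\lambda<0$ and
$g(\lambda)=2-(n+3)\ep+\ep^2>0$, both zeros are greater than $\lambda$.
\end{proof}

\end{document}
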